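\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}\def\TT{\mathbb{T}}
\def\cE{\mathscr{E}}\def\cL{\mathscr{L}}\def\cA{\mathcal{A}}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}\def\dist{\operatorname{dist}}
\def\trel{t_{\rm rel}}

\begin{document}

\title[Diffusion of branched polymers]{Diffusion of Star and Branched Polymers Among Fixed Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how slowly a branched polymer diffuses in the cage model on $\ZZ^d$, $d\geq2$. For a star with $f$ arms of $N$ bonds, $3\leq f\leq\varepsilon N$, the diffusion constant has exact order
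$$f^{1/2}N^{-3/2}e^{-\alpha N-\beta f},\qquad \alpha=\log\frac{d}{\sqrt{2d-1}},\quad \beta=\log\frac{d(2d-1)}{3d-2}.$$
This proves de Gennes' arm retraction law for the model and identifies its prefactor. In dimension three $\beta=0.762\ldots$, which accounts for the factor $e^{-0.75f}$ found in simulations. We also prove a diffusion approximation on every time scale beyond the relaxation time. For an arbitrary tree of bounded degree, the exponential rate is decided by its largest three-arm star. The correction to the exponent can be as large as the cube root of the arm length of that star.
\end{abstract}

\subjclass[2020]{Primary 60K35, 82D60; Secondary 60F17, 60J27}
\keywords{Branched polymer; Cage model; Arm retraction; Poisson equation; Diffusion approximation}
\maketitle
\tableofcontents

\section{Introduction}

The theory of entangled polymers describes the motion of a long molecule among obstacles that it cannot cross. De Gennes \cite{dG1} observed that a linear chain moves by sliding along its own contour, and predicted that its diffusion constant decays as the inverse square of its length. A branch point blocks this motion. The simplest example is a star with $f\geq3$ arms of $N$ bonds each. According to \cite{dG2}, its centre can advance only when an arm disentangles completely, so one expects
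\begin{equation}\label{law}
D\approx C_f\,N^{-a}e^{-\alpha N}.
\end{equation}

The standard microscopic setting for \eqref{law} is the cage model of Evans and Edwards \cite{EE}. Helfand and Pearson \cite{HP} computed the equilibrium probability that an arm is disentangled, which suggests $\alpha\approx0.29$ on the cubic lattice. Heuristic treatments of the dynamics were given in \cite{DK,PH}. Early theories required $f-2$ arms to retract together, which would multiply the rate by $f-2$, whereas Rubinstein \cite{R} argued that the arms may retract one at a time. The experiments of \cite{SKF} support the second picture. Barkema and Baumgaertner \cite{BB} simulated lattice stars in a fixed network and found
$$\alpha\approx0.29,\qquad a\approx2,\qquad C_f\propto e^{-0.75f}.$$
They pointed out that the last two findings disagree with the existing theories. For more complicated molecules, tube theory predicts a hierarchy of retractions proceeding from the ends inwards, see \cite{M1,RZMB} and the survey \cite{M2}.

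Few of these predictions have been proved. Pr\"ahofer and Spohn \cite{PS} obtained bounds on the diffusion constant of linear chains in the related Rubinstein--Duke model. The closest rigorous result that we know is due to Han, Chen and Lake \cite{HCL}. They considered a pair-flip spin chain with a bath at one end, which is essentially one arm with a fixed base. They bounded its spectral gap from above by the probability of complete retraction, and gave numerical evidence that this is sharp. Such a bottleneck estimate does not show that local moves can carry out a retraction at the rate allowed by its probability. To our knowledge, \eqref{law} has remained open for the cage model.

In the present paper, we prove \eqref{law} with $a=3/2$ and with $C_f$ of order $f^{1/2}e^{-\beta f}$, for an explicit $\beta$. We then treat polymers of arbitrary tree shape. Our starting point is the classical use of the Poisson equation to correct the position into a martingale \cite{KV,DFGW}. It expresses $D$ as the least energy of a function measuring the position of the molecule, and we estimate this energy from both sides.
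\begin{itemize}
\item \textbf{Upper bounds:} We lift the polymer to the universal covering tree and locate it by a vote among its ends. The outcome changes only if one end retracts completely while the other ends are nearly tied. For a star these two events produce the factors $e^{-\alpha N}$ and $e^{-\beta f}$.
\item \textbf{Lower bounds:} We construct random sequences of local moves that retract an arm, in the spirit of the path method \cite{DS}. The unlikely stages of the retraction move only monomers close to the tip. This gives the exact power of $N$, and it also allows the arm to carry side branches.
\end{itemize}

The model and the results are stated in section 2. Section 3 contains the Poisson equation and the basic estimates, and section 4 the proofs of the theorems. The retraction of one arm is constructed in the appendix. The letters $c,C$ stand for positive constants whose values may vary. They depend only on $d$ unless something else is indicated.

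\section{Framework and main results}

Fix $d\geq2$, let $A=\{\pm e_1,\ldots,\pm e_d\}$, and put
$$q=2d,\quad b=q-1,\quad \rho=e^{-\alpha}=\frac{2\sqrt b}{q},\quad \theta=e^{-\beta}=\frac{3b-1}{qb},\quad \tau_n=(n+1)^{3/2}\rho^{-n}.$$

A polymer is a finite tree $G$ with at least one edge. Its vertices are called monomers and its edges bonds. A conformation places the monomers in $\ZZ^d$ so that adjacent monomers occupy adjacent sites. There is no excluded volume. A monomer is \emph{free} if all its neighbours in $G$ occupy one and the same site $z$. In particular, ends are always free. In the \emph{cage model}, each free monomer jumps at rate one to a uniformly chosen site of $z+A$. The polymer can thus never sweep across a plaquette, as if every plaquette were pierced by an obstacle.

Let $\TT$ be the Cayley tree of the free group generated by $e_1,\ldots,e_d$. Its oriented edges are labelled by $A$. We write $o$ for the identity, $|y|=\dist(o,y)$, and $\pi=(\pi_1,\ldots,\pi_d):\TT\to\ZZ^d$ for the covering map. Every conformation lifts to a map $\gamma:G\to\TT$ with the same bond vectors, and the lift evolves by the same rule. From now on we work with lifts.

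The family $\xi\in A^{E(G)}$ of bond vectors is a Markov chain, reversible for the uniform measure $\mu$. It is irreducible. Indeed, fix one monomer at $o$. A monomer farthest from $o$ is free, and if its distance is at least two it can be moved two steps closer. In the end all monomers are within distance one of $o$, and those at distance one can be moved to a prescribed site.

We always start $\xi$ from $\mu$. We denote its inverse spectral gap by $\trel(G)$, and define the diffusion constant by
$$D(G)=\lim_{t\to\infty}\frac{\EE|X_t-X_0|^2}{2dt},$$
where $X_t\in\ZZ^d$ is the position of any fixed monomer.

We shall use the following parameters of $G$.
\begin{itemize}
\item $h(G)$ is the largest $h\geq0$ such that three edge-disjoint paths of length $h$ issue from one monomer.
\item $L(G)$ is the diameter.
\item $g(G)$ is one plus the largest number of branch points on a path.
\item $s(G)$ is the largest Horton--Strahler number of $G$ over all choices of a root.
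\end{itemize}
Recall that the Horton--Strahler number of a childless vertex is one. For any other vertex it is the maximum over its children, increased by one if this maximum is attained more than once. Hence $s(G)\leq1+\log_2(\text{number of ends})$.

\subsection{Main results}
Let $\mathsf S_{f,N}$ be the star with $f$ arms of $N$ bonds each. Our first result is the following.

\begin{theorem}\label{T1}
There exist $\varepsilon,c,C>0$, depending only on $d$, such that for $3\leq f\leq\varepsilon N$,
\begin{equation}\label{star}
c\,f^{1/2}N^{-3/2}e^{-\alpha N-\beta f}\leq D(\mathsf S_{f,N})\leq C f^{1/2}N^{-3/2}e^{-\alpha N-\beta f}.
\end{equation}
For all $f\geq3$ and $N\geq1$, the upper bound remains valid and $c\tau_N\leq\trel(\mathsf S_{f,N})\leq C\tau_N$.
\end{theorem}

\begin{remark}
For $d=3$ we have $\alpha=\log(3/\sqrt5)=0.293\ldots$ and $\beta=\log(15/7)=0.762\ldots$, to be compared with the values $0.29$ and $0.75$ of \cite{BB}. The asymptotic power of $N$ is $3/2$. The value $2$ in \cite{BB} was fitted without finite size corrections. We do not prove that the ratio of $D$ to the expression in \eqref{star} converges.
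\end{remark}

The next result shows on which time scales the star diffuses. Let $X_t$ be the position of its centre, and let $Y_t$ be the image under $\pi$ of the median in $\TT$ of the ends of the first three arms.

\begin{theorem}\label{T2}
Fix $f\geq3$ and write $D_N=D(\mathsf S_{f,N})$. For all $N\geq1$ and $t\geq0$,
\begin{equation}\label{msd}
\EE|X_t-Y_t|^2\leq C,\qquad 0\leq\EE|X_t-X_0|^2-2dD_Nt\leq C.
\end{equation}
If $T_N/\tau_N\to\infty$, then $(2D_NT_N)^{-1/2}(Y_{T_Nt}-Y_0)$ converges weakly in the Skorokhod space, as $N\to\infty$, to a standard $d$-dimensional Brownian motion. The same holds for $X$ in the sense of finite-dimensional distributions.
\end{theorem}

By \eqref{star} and \eqref{msd}, the centre travels only a bounded distance in a time of order $\tau_N$. So the condition on $T_N$ cannot be relaxed. We now turn to general polymers.

\begin{theorem}\label{T3}
Let $G$ have maximal degree at most $\Delta$ and parameters $h,L,g,s$. Then both $1/D(G)$ and $\trel(G)$ lie between
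$$c\,(h+1)^{3/2}e^{\alpha h}\qquad\text{and}\qquad C_\Delta L^3\exp\Big(\alpha h+C_\Delta\min\big\{s^{2/3}h^{1/3},\ g\log(h+1)\big\}\Big).$$
\end{theorem}

\begin{remark}
(i) Take a fixed branched shape, such as an asymmetric star, an H-polymer or a comb with a fixed number of teeth, and stretch all its segments in proportion. Then $\log(1/D)=\alpha h+O(\log h)$. For a star, $h$ is the third largest arm length.

(ii) Let $G_n$ be a critical Galton--Watson tree with bounded offspring of variance $\sigma^2>0$, conditioned to have $n$ vertices. Then $n^{-1/2}\log(1/D(G_n))$ converges in law to $(2\alpha/\sigma)h(\mathcal T)$, where $\mathcal T$ is the real tree coded by a normalized Brownian excursion. Indeed, $h$ is the maximum, over triples of points, of their least distance to their median. It is therefore continuous in the Gromov--Hausdorff topology, and $\sigma G_n/(2\sqrt n)$ converges to $\mathcal T$ by \cite{A}. The error terms in Theorem \ref{T3} are $o(\sqrt n)$.
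\end{remark}

The term $h^{1/3}$ is really present. Let $\mathsf C_h$ consist of a spine $v_0,\ldots,v_h$ with two teeth of length $h-j$ attached at $v_j$, for $1\leq j<h$. Let $\mathsf G_h$ be formed by three copies of $\mathsf C_h$ glued at $v_0$. It has degree at most four, $h(\mathsf G_h)=h$, $L=2h$ and $s\leq3$.

\begin{theorem}\label{T4}
For all large $h$,
$$\alpha h+ch^{1/3}\leq\log\big(1/D(\mathsf G_h)\big)\leq\alpha h+Ch^{1/3}.$$
\end{theorem}

\section{Poisson equation, a priori estimates and Poincar\'e inequalities}

In this section, we first represent $D$ through the Poisson equation. We then collect estimates for the random walk on $\TT$, and finally give Poincar\'e inequalities for polymers with one fixed monomer.

\subsection{Poisson equation}
A real function $F$ of $\gamma$ is called a \emph{coordinate} if $F-\pi_1(\gamma(v))$ depends only on $\xi$, for one and hence every monomer $v$. If $v$ is free with neighbours at $z$, let $\gamma^{v,a}$ be obtained by moving $v$ to $za$, $a\in A$. Denote the generator by $\cL$. For a coordinate, or a function of $\xi$, the increments under moves depend only on $\xi$. So we may define
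$$\cE_v(F)=\frac1{2q}\sum_{a\in A}\mu\Big[\mathbf 1_{\{v\text{ free}\}}\big(F(\gamma^{v,a})-F(\gamma)\big)^2\Big],\qquad\cE(F)=\sum_v\cE_v(F).$$

\begin{proposition}\label{Poisson}
For every coordinate $Y$, the Poisson equation $-\cL\Phi=\cL Y$ has a unique solution $\Phi=\Phi(\xi)$ with $\mu(\Phi)=0$. It satisfies
\begin{equation}\label{pyth}
\cE(Y)=D+\cE(\Phi),\qquad\EE(Y_t-Y_0)^2=2Dt+\EE\big(\Phi(\xi_t)-\Phi(\xi_0)\big)^2.
\end{equation}
In particular, $D$ is the minimum of $\cE$ over all coordinates.
\end{proposition}

\begin{proof}
Reversing a move changes the sign of the increment of $Y$, so $\mu(\cL Y)=0$. Irreducibility then gives $\Phi$. The coordinate $H=Y+\Phi$ satisfies $\cL H=0$. Hence it is $\cE$-orthogonal to functions of $\xi$, and $H_t$ is a martingale with $\EE(H_t-H_0)^2=2t\cE(H)$. Since $H-\pi_1(\gamma(v))$ is bounded and the $d$ directions are equivalent, $D=\cE(H)$. Finally, $H_t-H_0$ is orthogonal to $\Phi(\xi_0)$ by the martingale property, and to $\Phi(\xi_t)$ by time reversal.
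\end{proof}

\subsection{Some a priori estimates}
Let $S_n$ be the simple random walk on $\TT$, with transition probabilities $p_n$. Under $\mu$, every path of $G$ is mapped to such a walk.

\begin{lemma}\label{walk}
The walk started at $y$ visits $o$ with probability $b^{-|y|}$. For $n\geq0$ and $t\geq0$,
\begin{gather}
p_n(y,o)\leq\EE_y\big[b^{-|S_n|/2}e^{-t|S_n|}\big]\leq(\rho\cosh t)^nb^{-|y|/2}e^{-t|y|},\label{hk1}\\
p_n(o,y)\leq C(1+|y|)b^{-|y|/2}/\tau_n.\label{hk2}
\end{gather}
Moreover, $p_n(o,y)\geq cq^{-|y|}/\tau_n$ whenever $n-|y|$ is even and nonnegative.
\end{lemma}

\begin{proof}
The first claim is the gambler's ruin formula. The transition operator multiplies the function $b^{-|y|/2}e^{-t|y|}$ by $\rho\cosh t$ away from $o$, and by a smaller factor at $o$. This gives \eqref{hk1}.

For the rest we use the classical formula $p_n(o,y)=\int_{-\rho}^{\rho}\lambda^n\varphi_\lambda(y)\,m(d\lambda)$, see \cite[Chapter II]{FN}. Here $m$ has a density comparable to $(\rho^2-\lambda^2)^{1/2}$, $\varphi_\lambda(o)=1$ and $|\varphi_\lambda(y)|\leq(1+|y|)b^{-|y|/2}$. It yields \eqref{hk2} and $p_{2k}(o,o)\geq c/\tau_{2k}$. Finally, $p_n(o,y)\geq q^{-|y|}p_{n-|y|}(o,o)$.
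\end{proof}

Suppose that three edge-disjoint paths of length $n\geq1$ issue from a monomer, which we place at $o$. Let $a_1,a_2,a_3\in\TT$ be the positions of their last monomers and $\mathsf m$ their median. Let $B_R$ be the event that some $a_j$ satisfies $|a_j|\geq R$ and lies within distance two of the geodesic joining the other two. The following is a three-arm version of the bottleneck in \cite{HCL}.

\begin{lemma}\label{median}
We have $\mu(B_R)\leq Cb^{-R/3}/\tau_n$. A move displaces $\mathsf m$ by at most two, and does not displace it outside $B_0$. Consequently,
$$D(G)\leq\cE(\pi_1(\mathsf m))\leq C/\tau_n,\qquad\trel(G)\geq c\tau_n.$$
\end{lemma}

\begin{proof}
The points $a_j$ are independent. On each sphere around $o$, at most $C$ vertices lie within distance two of a given geodesic. So the first claim follows by summing \eqref{hk2}.

The median is the projection of $a_1$ on the geodesic $[a_2,a_3]$. When $a_1$ jumps by distance two, its projection moves by at most two, and it moves only if $a_1$ was within distance one of $[a_2,a_3]$. The same applies to $a_2$ and $a_3$. This proves the bound on $D$.

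Let $U$ be the first component of the label of the first edge from $\mathsf m$ to $a_1$, with $U=0$ if $\mathsf m=a_1$. It is a function of $\xi$ that no move changes outside $B_0$, so $\cE(U)\leq C/\tau_n$. By symmetry, $\Var U=\mu(\mathsf m\neq a_1)/d\geq1/(2d)$ for large $n$. For bounded $n$, a function of a single bond shows that $\trel\geq1/2$.
\end{proof}

\subsection{Poincar\'e inequalities}
We say that a random conformation has \emph{density at most $M$} on an event if the probability that this event occurs and the bond vectors equal $\xi$ is at most $M\mu(\xi)$, for every $\xi$. If this holds for $\gamma$, and $\gamma'$ is obtained from $\gamma$ by a move of a given monomer $v$, then
\begin{equation}\label{move}
\EE\big[(F(\gamma')-F(\gamma))^2;\text{ the event}\big]\leq2qM\cE_v(F).
\end{equation}

Consider an \emph{arm}, that is, a path with monomers $0,\ldots,\ell$ in which monomer $0$ is held fixed. Given a walk $u=(u_0,u_1,\ldots)$ and a neighbour $z$ of $u_{m-1}$, the walk
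$$u'=(u_0,\ldots,u_{m-1},z,u_{m-1},u_m,\ldots)$$
is said to be obtained by \emph{inserting a hairpin} at step $m$.

\begin{lemma}\label{hairpin}
The arm passes from the first $\ell$ steps of $u$ to the first $\ell$ steps of $u'$ by moving the monomers $\ell,\ell-1,\ldots,m$ once each. If the first $\ell$ steps of $u$ have density at most $M$, then for each $i$ the conformation just before the move of monomer $i$ has density at most $q^2M$ on $\{m\leq i\}$.
\end{lemma}

\begin{proof}
For $m>\ell$ there is nothing to do. Otherwise, move monomer $i$ from $u_i$ to $u_{i-2}$ for $i=\ell,\ldots,m+1$, and then move monomer $m$ to $z$. Just before the move of $i$, the monomers $j\leq i$ are at $u_j$ and the monomers $j>i$ are at $u_{j-2}$. So all neighbours of $i$ are at $u_{i-1}$, and the move is allowed. This conformation is an at most $q^2$-to-one function of $(u_0,\ldots,u_\ell)$.
\end{proof}

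The next proposition is the main estimate on retraction.

\begin{proposition}\label{arm}
For every function $F$ of an arm of length $\ell\geq1$ based at $o$,
\begin{align}
\Var F&\leq C\tau_\ell\sum_{i=1}^\ell\cE_i(F),\label{P1}\\
\Var F&\leq\sum_{i=1}^\ell\rho^{-i}e^{Ci^{1/3}}\cE_i(F).\label{P2}
\end{align}
Moreover, for every integer $r\geq0$ and $\delta\in(0,1)$, the event $\{|\gamma(\ell)|=r\}$ contains a set $B$ carrying at least a fraction $1-\delta$ of its measure, such that for all $F$,
\begin{equation}\label{P3}
\mu\big[\mathbf 1_B(F-\mu(F))^2\big]\leq C_{r,\delta}\sum_{i=1}^\ell\cE_i(F).
\end{equation}
\end{proposition}

\begin{proof}
See the appendix.
\end{proof}

We now attach side branches. Let $P$ be a path in a polymer $G$ of degree at most $\Delta$. For $v\in P$, let $G_v$ be the component of $v$ after the bonds of $P$ are deleted. Let $\Var_v$ denote the variance over the bond vectors of $G_v$, with the position of $P$ and all other bond vectors fixed. Let $\bar F$ be the average of $F$ over all bond vectors outside $P$, and let $\cE^P$ be the energy of the polymer $P$ alone.

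\begin{lemma}\label{side}
If $F$ is a coordinate or a function of $\xi$, then for $v\in P$,
$$\cE^P_v(\bar F)\leq C_\Delta\big(\cE_v(F)+\mu[\Var_vF]\big).$$
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to average only over the bond vectors $\eta$ of $G_v$. Call this average $\hat F$. Consider a move of $v$ in $P$ from $y$ to $y'$, its neighbours in $P$ being at $z$. Let $\eta$ be uniform, conditioned on all bonds of $G_v$ at $v$ pointing from $y$ to $z$. Let $\eta'$ be obtained by making these bonds point from $y'$ to $z$. Both laws have density at most $q^\Delta$, and $(y,\eta)\to(y',\eta')$ is a move of $v$ in $G$. Write
$$\hat F(y)-\hat F(y')=\big(\hat F(y)-\EE F(y,\eta)\big)+\EE\big[F(y,\eta)-F(y',\eta')\big]+\big(\EE F(y',\eta')-\hat F(y')\big).$$
The squares of the outer terms are at most $q^\Delta\Var_vF$, evaluated at $y$ and at $y'$. After averaging over the move and the remaining bonds, the square of the middle term contributes at most $C_\Delta\cE_v(F)$.
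\end{proof}

\begin{proposition}\label{rooted}
Let $G$ be a rooted polymer of height at most $h$ and degree at most $\Delta$. Suppose that its Horton--Strahler number is at most $s$ and that $g(G)\leq g$. Then every function of $\xi$ satisfies
$$\Var F\leq\Theta\sum_{v\neq\mathrm{root}}\cE_v(F),\qquad\Theta:=\rho^{-h}\exp\Big(C_\Delta\min\big\{s^{2/3}h^{1/3},\,g\log(h+1)\big\}\Big).$$
\end{proposition}

\begin{proof}
Partition the bonds into descending paths, called strands. Let $\omega(i,\ell)$ be the coefficient of $\cE_i$ in either \eqref{P1} or \eqref{P2}. Suppose that the route from the root to $v$ uses the first $i_1,\ldots,i_k\geq1$ bonds of strands of lengths $\ell_1,\ldots,\ell_k$. We claim that
\begin{equation}\label{weights}
\Var F\leq\sum_{v\neq\mathrm{root}}W(v)\cE_v(F),\qquad W(v)=\prod_{j=1}^kC_\Delta\,\omega(i_j,\ell_j).
\end{equation}
We use induction on the number of bonds. By tensorization of the variance, we may assume that just one strand $P$ starts at the root. Tensorization also gives
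\begin{equation}\label{tensor}
\Var F\leq\Var\bar F+\sum_{v\in P}\mu[\Var_vF].
\end{equation}
Apply Proposition \ref{arm} and Lemma \ref{side} to the first term, and then the induction hypothesis to each $\Var_vF$. This proves \eqref{weights}.

First, continue each strand through a child of maximal Horton--Strahler number, and use \eqref{P2}. A change of strand strictly lowers that number, so $k\leq s$. H\"older's inequality then gives $k\leq\sum_ji_j^{1/3}\leq s^{2/3}h^{1/3}$, which yields the first bound on $W(v)$. Second, end the strands at all branch points and use \eqref{P1}. Then $k\leq g$ and $\sum_j\ell_j\leq h$, which yields the second bound.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{T1}}
The bounds on $\trel$ follow from Lemma \ref{median} and from \eqref{P1} by tensorization over the arms. We divide the proof of \eqref{star} into four steps.

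\textbf{Step 1}: We construct a coordinate of small energy. Call a vertex of $\TT$ even or odd according to the parity of its distance from the centre of the star. No move changes this partition.

The components of $\TT\setminus\{z\}$ are called the branches at $z$. For odd $z$, consider those neighbours of $z$ whose branches contain the largest number of the $f$ ends. Let $\phi(z)$ be the average of $\pi_1$ over these neighbours. For an even vertex $y$, let $z^y$ be the neighbour of $z$ in the direction of $y$, and put
$$Y=\pi_1(y)+\sum_{z\text{ odd}}\big(\phi(z)-\pi_1(z^y)\big).$$
Only finitely many terms are nonzero. If $y$ is replaced by a vertex at distance two, then only the term of their midpoint changes, and this cancels the change of $\pi_1(y)$. Thus $Y$ does not depend on $y$. It is a coordinate, and only moves of the ends affect it.

Suppose that one end jumps from $a$ to $a'$. Then $\phi(z)$ can change only for $z\in[a,a']$, and by at most two. It does not change if, among the other $f-1$ ends, one branch at $z$ leads all others by at least two.

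Place the centre at $o$ and let $|z|=r$. Give an end the value $\chi=-1$ if it lies in the branch at $z$ containing $o$, the value $1$ if it lies in one specified other branch, and the value $0$ otherwise. Let $Q_r=\PP(\chi_1+\cdots+\chi_{f-1}\geq-1)$. A union bound over the other branches and \eqref{hk2} give
\begin{equation}\label{EY}
D\leq\cE(Y)\leq\frac{Cf}{\tau_N}\sum_{r\text{ odd}}r\,b^{r/2}Q_r.
\end{equation}

\textbf{Step 2}: We estimate $Q_r$. By spherical symmetry,
$$u_r:=\PP(\chi\geq0)=\frac{\PP(|S_N|\geq r)}{qb^{r-1}},\qquad\PP(\chi=1)\leq\frac{u_r}b.$$
Hence
$$\EE b^\chi\leq\frac1b+\frac{2(b-1)}b\,u_r.$$
The right side is at most $\theta$ for $r=1$, and at most a constant $\theta'<\theta$ for $r\geq3$.

For $r=1$, tilt the law of each $\chi_j$ by $b^{\chi_j}$. Since $b/q^2\leq u_1\leq1/q$, every atom of the tilted law is at most $1-c$. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{P}, every atom of the tilted sum is at most $Cf^{-1/2}$. Therefore
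$$Q_1\leq\theta^{f-1}\sum_{k\geq-1}b^{-k}\,Cf^{-1/2}\leq Cf^{-1/2}\theta^f.$$
For $r\geq3$, we use $f-1\geq2$. The event defining $Q_r$ forces some $\chi_j\geq0$, while the remaining variables sum to at least $-2$. Thus $Q_r\leq fu_rb^2(\theta')^{f-2}$. Inserting both estimates in \eqref{EY} gives $D\leq Cf^{1/2}\theta^f/\tau_N$.

\textbf{Step 3}: We turn to the lower bound. Let $F$ be any coordinate, and consider the vertices $z=e_1$ and $o'=e_1e_1$ of $\TT$. Let $\PP$ and $\PP'$ be the laws of $f$ independent infinite walks started at $o$ and at $o'$. We evaluate $F$ on their first $N$ steps, so that
\begin{equation}\label{two}
\EE'F-\EE F=2.
\end{equation}
Each walk eventually stays in one branch at $z$. Its \emph{type} is $-1$ if this branch contains $o$, $1$ if it contains $o'$, and $0$ otherwise. Under $\PP$, the types $-1,0,1$ have probabilities
$$\frac bq,\qquad\frac{b-1}{qb},\qquad\frac1{qb}.$$
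Under $\PP'$ the order is reversed. Let $\cA$ be the event that the types sum to zero. Given $\cA$, the vector of types has the same law under $\PP$ and $\PP'$. Tilting by $b^{\rm type}$ under $\PP$ gives a symmetric aperiodic step distribution, with normalizing constant $\theta$. So the local limit theorem yields
\begin{equation}\label{PA}
\PP(\cA)=\PP'(\cA)\geq cf^{-1/2}\theta^f.
\end{equation}
We claim that every probability measure $\nu\leq2\PP(\cdot\,|\cA)$ satisfies
\begin{equation}\label{climb}
(\nu(F)-\EE F)^2\leq\frac{C\tau_N}{f\,\PP(\cA)}\,\cE(F).
\end{equation}
The same then holds for $\PP'$, by symmetry.

Let $R_t$ be the semigroup that resamples each whole walk at rate one. Its spectral gap is one, and by \eqref{P1} its Dirichlet form at $F$ is at most $C\tau_N\cE(F)$. Let $M(\lambda)$ be the moment generating function of a type. Since the mean type is negative, we can fix $\lambda>0$ with $M(\lambda)\cosh\lambda<1$. Start from types $x_1,\ldots,x_f$ with zero sum. Then $\sum_je^{-\lambda x_j}\leq f\cosh\lambda$, and the exponential Chebyshev inequality gives, for $t\leq1$,
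$$R_t\mathbf 1_\cA\leq\prod_{j=1}^f\Big(1+(1-e^{-t})\big(M(\lambda)e^{-\lambda x_j}-1\big)\Big)\leq e^{-cft}.$$
Put $\varphi=d\nu/d\PP$ and $k(t)=\EE[(\varphi-1)R_t(\varphi-1)]$. We obtain $k(t)\leq2e^{-cft}/\PP(\cA)$ for $t\leq1$, while $k(t)\leq e^{1-t}k(1)$ for $t\geq1$. Hence $\int_0^\infty k(t)dt\leq C/(f\PP(\cA))$. By the spectral theorem and the Cauchy--Schwarz inequality, the left side of \eqref{climb} is at most this integral times the Dirichlet form of $R_t$ at $F$. This proves \eqref{climb}.

\textbf{Step 4}: We show that on $\cA$ the centre can pass from $o$ to $o'$ without any retraction. Put $y(-1)=o$, $y(0)=z$ and $y(1)=o'$. A walk of type $x$ started at $o$ or $o'$ must visit $y(x)$. Cut it at the last such visit into a head and a tail. Given the type, these are independent. The tail is a walk from $y(x)$ conditioned never to return and to have type $x$. This event has probability at least $c$, and the law of the tail is the same for both starting points. The length of the head has bounded mean, since $p_n\leq\rho^n$.

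Sample the types from their common law given $\cA$. For each arm, sample a head $\sigma_j$ from $o$, a head $\sigma'_j$ from $o'$, and one common tail. By Markov's inequality, the total length of all heads is at most $Cf$ with probability at least $1/2$. Conditioning on this event gives a coupling of two measures $\nu\leq2\PP(\cdot\,|\cA)$ and $\nu'\leq2\PP'(\cdot\,|\cA)$.

The walk $\sigma_j$ has the same endpoints as the walk $(o,z,o')$ followed by $\sigma_j'$. Both reduce to the same geodesic by deletions of hairpins. Transform the first into the second, arm by arm, using Lemma \ref{hairpin} forwards and backwards. Now all neighbours of the centre are at $z$, and we move the centre to $o'$. Finally, delete the initial hairpin $(o',z,o')$ of every arm. This joins the two coupled conformations by at most $CfN$ moves.

Condition on the types and the heads. Then the list of monomers to be moved is deterministic. Between two hairpin operations, each arm consists of a deterministic word followed by its tail, and these words have total length at most $Cf$. Together with Lemma \ref{hairpin}, this shows that every conformation on the way has density at most $C^f$. By \eqref{move} and Minkowski's inequality,
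$$|\nu(F)-\nu'(F)|\leq C^fN\cE(F)^{1/2}.$$
Combining this with \eqref{two}, \eqref{PA} and \eqref{climb}, we get
$$1\leq C\big(f^{-1/2}\theta^{-f}\tau_N+C^fN^2\big)\cE(F).$$
If $f\leq\varepsilon N$ with $\varepsilon$ small, the second term in the bracket is bounded by a constant times the first. The lower bound follows from Proposition \ref{Poisson}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}
Write $\tau=\tau_N$. We proceed in three steps.

\textbf{Step 1}: The median is at distance at least $r$ from the centre only if the geodesics to two of the three ends share their first $r$ edges. This has probability at most $Cb^{-r}$, so $\EE|X_t-Y_t|^2\leq C$. Let $\Phi$ solve the Poisson equation for $Y$, componentwise. By \eqref{pyth} and Lemma \ref{median},
$$\mu(|\Phi|^2)\leq\trel\cdot C/\tau\leq C.$$
The solution of the Poisson equation for $X$ is $\Phi+Y-X$ up to a constant. So \eqref{msd} follows from \eqref{pyth}.

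\textbf{Step 2}: We prove that $\sup_{t\leq\tau}|Y_t-Y_0|^2$ and $|\Phi|^2$ are uniformly integrable in $N$.

Fix $\delta>0$ and choose $R$ so large that $\mu(B_R)\leq\delta/\tau$. Apply \eqref{P3} to each of the three arms and each $r<R$. We find that $B_0$ is covered by a set of measure at most $2\delta/\tau$ and at most $3R$ sets $B$ satisfying
$$\mu(B)\leq C_\delta/\tau,\qquad\Cov(\mathbf 1_B,U)^2\leq C_\delta\,\cE(U)/\tau\quad\text{for all }U=U(\xi).$$
Here \eqref{P3} was applied to the conditional expectation of $U$ given one arm. By the spectral theorem,
$$\Var\int_0^\tau\mathbf 1_B(\xi_t)dt\leq2\tau\sup_U\frac{\Cov(\mathbf 1_B,U)^2}{\cE(U)}\leq C_\delta.$$
Thus $I=\int_0^\tau\mathbf 1_{B_0}(\xi_t)dt$ is dominated by a variable bounded in $L^2$ plus a variable of mean at most $2\delta$. So $I$ is uniformly integrable.

Each component $M$ of the martingale $Y_t-Y_0-\int_0^t\cL Y(\xi_s)ds$ has jumps at most two, and a continuous bracket with $\langle M\rangle_\tau\leq CI$. Stop $M$ when its bracket reaches $K$. The stopped martingale is bounded in $L^4$ by a constant depending on $K$. The supremum over $[0,\tau]$ of the remainder has second moment at most $4\EE(\langle M\rangle_\tau-K)_+$. Hence $\sup_{t\leq\tau}M_t^2$ is uniformly integrable.

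Let $M^*$ be the same martingale for the process reversed at time $\tau$. As in \cite{LZ}, we have componentwise
$$2(Y_t-Y_0)=M_t-(M^*_\tau-M^*_{\tau-t}),$$
which proves the first claim.

Let $\psi(\xi)=\EE_\xi[Y_\tau-Y_0]$. Then $\Phi=\sum_{k\geq0}e^{k\tau\cL}\psi$. Each term has a uniformly integrable square, by Jensen's inequality. The series converges in $L^2$ uniformly in $N$, because $\trel\leq C\tau$. This proves the second claim.

\textbf{Step 3}: Let $Z_k$ be the increment of $Y+\Phi$ over $[(k-1)\tau,k\tau]$, and put $n=T_N/\tau$. The $Z_k$ are stationary martingale differences, and $|Z_k|^2$ is uniformly integrable in $N$. By lattice symmetry their covariance matrix is $2D_N\tau\,\mathrm{Id}$. By Theorem \ref{T1}, $D_N\tau$ stays bounded away from zero and infinity.

The spectral gap bounds the correlation between functions of $Z_k$ and $Z_l$ by $e^{-c(l-k-1)}$ for $l>k$. Truncation and Chebyshev's inequality therefore give
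$$\frac1{2D_NT_N}\sum_{k\leq nt}Z_k\otimes Z_k\to t\,\mathrm{Id}\quad\text{in probability}.$$
Uniform integrability also gives $n^{-1}\EE\max_{k\leq nt}|Z_k|^2\to0$. Martingales whose largest jumps vanish in $L^1$ and whose quadratic variations converge to $t\,\mathrm{Id}$ converge to Brownian motion \cite[Theorem 7.1.4]{EK}. This applies to the normalized sums of the $Z_k$.

By Step 2, the maxima over $k\leq nt$ of $|\Phi(\xi_{k\tau})|$ and of the oscillation of $Y$ on $[k\tau,(k+1)\tau]$ are $o(\sqrt n)$ in probability. The convergence of $Y$ follows, and that of $X$ is then a consequence of \eqref{msd}. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}
For $h\geq1$ the lower bounds are given by Lemma \ref{median}. For $h=0$ they follow by testing with the position of one monomer and with a function of one bond. We prove the upper bounds in two steps.

\textbf{Step 1}: Let $P$ be a path with $L$ bonds. Let $(u_i)_{i\in\ZZ}$ be a walk with independent uniform steps, and put $\gamma^k=(u_{i-2k})_{0\leq i\leq L}$. As in Lemma \ref{hairpin}, one passes from $\gamma^k$ to $\gamma^{k+1}$ by moving the monomers $L,\ldots,0$, through conformations of density at most $q^2$. By \eqref{move},
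$$\EE\big(F(\gamma^L)-F(\gamma^0)\big)^2\leq CL^2\Big(\sum_i\cE_i^P(F)^{1/2}\Big)^2\leq CL^3\cE^P(F).$$
The bonds of $\gamma^L$, the bonds of $\gamma^0$ and the $L$ bonds between them are independent. So the left side equals $2\Var F$ for a function of $\xi$, and it is at least $L/d$ for a coordinate. Hence $\trel(P)\leq CL^3$ and $D(P)\geq cL^{-2}$.

\textbf{Step 2}: Let $P$ be a longest path of $G$. By maximality, the height of $G_v$ is at most the distance from $v$ to either end of $P$. By the definition of $h$, this height is therefore at most $h$. Proposition \ref{rooted} and Lemma \ref{side} give
$$\sum_{v\in P}\mu[\Var_vF]\leq\Theta\cE(F),\qquad\cE^P(\bar F)\leq C_\Delta\Theta\cE(F).$$
For functions of $\xi$, \eqref{tensor} and Step 1 yield $\trel(G)\leq C_\Delta L^3\Theta$. If $F$ is a coordinate, then $\bar F$ is a coordinate of $P$. So $1/D(G)\leq C_\Delta L^2\Theta$. \hfill$\Box$

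\subsection{Proof of Theorem \ref{T4}}
The upper bound is contained in Theorem \ref{T3}. For the lower bound we construct a coordinate of small energy. Let $r=\lfloor\kappa h^{1/3}\rfloor\geq3$, with a small constant $\kappa$ to be chosen.

\textbf{Step 1}: We define how a comb votes at an edge $e$ of $\TT$. Let $z_e$ be the endpoint from which $e$ has its label in $\{e_1,\ldots,e_d\}$, and write $\|y\|=\dist(y,z_e)$. For $1\leq j<h$, let $I_j$ be the geodesic joining the ends of the two teeth at $v_j$. Let $I_h=\{\gamma(v_h)\}$ and $\delta_j=\dist(z_e,I_j)$. The comb votes for the side of $e$ containing $I_j$, where $j$ is the least index with $\delta_j\geq r$. If there is no such index, it votes for the side containing $\gamma(v_h)$.

Fix $y\in\TT$ and orient all edges away from $y$. Let $Y$ be $\pi_1(y)$ plus the sum of the first components of the labels of those edges at which at least two combs vote for the side not containing $y$. Moving $y$ across an edge does not change $Y$. If $y$ is the position of $v_0$, then only edges covered by the polymer contribute. So $Y$ is a coordinate, only moves of ends affect it, and its jumps are at most $Ch^2$.

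Place $v_0$ at $o$. A move in one comb changes the majority at $e$ only if the other two combs disagree there. In that case $e$ is one of the at most $Ch^2$ edges that they cover, and these edges are independent of the first comb. Consequently,
\begin{equation}\label{comb}
\cE(Y)\leq Ch^8\sup_e\mu(\text{some move changes the vote of the first comb at }e).
\end{equation}

Let $U_0=\{\delta_j<r\text{ for all }j\}$. For $j<k$, let $U_{jk}$ be the event that $\delta_j,\delta_k\geq r$, that $I_j$ and $I_k$ lie on opposite sides of $e$, and that a single move can make $\delta_j<r$. Since $r\geq3$, a move which keeps the selected index also keeps the vote. So a move changing the vote starts or ends in $U_0$ or in some $U_{jk}$. Each conformation has at most $Ch^2$ neighbours, and $\mu$ is uniform. By \eqref{comb}, it suffices to bound the probability of each of these events by $C\rho^hb^{-r/2}$.

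\textbf{Step 2}: Consider $U_{jk}$. Let $y=\gamma(v_j)$, let $a$ be the end that can move, and let $a'$ be the end of the other tooth at $v_j$. There are two choices for $a$. The point of $I_j$ nearest to $z_e$ is the projection of $a$ on $[z_e,a']$. For a move to bring it from distance at least $r$ to distance less than $r$, it must be at distance $r$ or $r+1$, and $a$ must be within distance one of it. Given $a'$, this leaves at most $C$ positions for $a$, all with $\|a\|\geq r$. By \eqref{hk1}, their conditional probability given the rest of the comb is at most $C\rho^{h-j}b^{-(r-\|y\|)/2}$.

Next, $a'$ and the endpoints of $I_k$ lie on opposite sides of $e$. So one of two specified walks from $y$ visits $z_e$. Given $y$, this has probability at most $2b^{-\|y\|}$. Using \eqref{hk1} again,
$$\mu(U_{jk})\leq C\rho^{h-j}b^{-r/2}\,\EE b^{-\|y\|/2}\leq C\rho^hb^{-r/2}.$$

\textbf{Step 3}: Consider $U_0$. On this event $\|\gamma(v_h)\|<r$, which has probability at most $b^{r/2}\rho^h$ by \eqref{hk1}. Suppose in addition that $\|\gamma(v_j)\|>3r$ for some $1\leq j<h$, and take the first such $j$. Then $\delta_j<r$ requires a tooth at $v_j$ to come within distance $r$ of $z_e$. Given the spine, this has probability at most $2b^{-2r}$. So this case contributes at most $2\rho^hb^{-3r/2}$.

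In the remaining case $\|\gamma(v_j)\|\leq3r$ for all $1\leq j\leq h$. Put $\omega=\pi/(12r)$, where $\pi$ now denotes the number, and $\psi(y)=b^{-\|y\|/2}\cos(\omega\|y\|)$. This function is positive for $\|y\|\leq3r+1$. For $\|y\|\leq3r$ it is at least $b^{-3r/2}/2$, and the transition operator multiplies it by at most $\rho\cos\omega$. So this case has probability at most
$$2b^{3r/2}(\rho\cos\omega)^{h-1}\leq C\rho^hb^{3r/2}e^{-ch/r^2}.$$
For small $\kappa$ this is at most $C\rho^hb^{-r/2}$. Altogether $D(\mathsf G_h)\leq Ch^{12}\rho^hb^{-r/2}$, which proves the theorem. \hfill$\Box$

\section{Appendix}

\subsection{Retraction paths}
Let $w=(w_0,\ldots,w_\ell)$ be a random nearest-neighbour path from $o$, of any law, with at most $K$ steps directed away from $o$. Let $m_k$ be the time of the $k$-th outward step, when it exists, and put $r_k=|w_{m_k}|$. Then $m_k+r_k=2k$. Let $\Lambda_k$ be the loop of length $2k$ which follows $w$ up to time $m_k$ and returns to $o$ along the geodesic. Let $\Lambda_0$ be the empty loop. Note that $\Lambda_k$ determines $(w_0,\ldots,w_{m_k})$.

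\begin{lemma}\label{peel}
Suppose that $r_k\leq R_k$ almost surely and $\PP(\Lambda_k=\lambda)\leq M_kq^{-2k}$ for every loop $\lambda$, where $R_k$ and $M_k$ are deterministic. Then
$$\Big(\Var F+\EE\big(F(w)-\mu(F)\big)^2\Big)^{1/2}\leq C\sum_{k=1}^KM_{k-1}^{1/2}\sum_{\substack{1\leq i\leq\ell\\ i\geq2k-R_k}}\cE_i(F)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $S$ be an independent simple random walk from $o$. Let $\gamma^k$ consist of the first $\ell$ steps of $\Lambda_k$ followed by $S$. It has density at most $M_k$ on the event that it is defined. The first conformation $\gamma^0$ has law $\mu$ and is independent of $w$. The last one equals $w$, because $w$ follows the geodesic towards $o$ after its last outward step. So the left side equals $\|F(\gamma^0)-F(w)\|_{L^2}$.

The loop $\Lambda_k$ is obtained from $\Lambda_{k-1}$ by inserting a hairpin at step $m_k\geq2k-R_k$. The claim now follows from Lemma \ref{hairpin}, \eqref{move} and Minkowski's inequality.
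\end{proof}

\subsection{Proof of \eqref{P1} and \eqref{P3}}
Fix $r$ and $\delta$. In this subsection the constants may depend on them. We may assume that $\ell-r$ is even and nonnegative. Choose $\kappa\in(0,1/2)$ with $q^{4\kappa}\leq\rho^{-1}$.

We apply \eqref{hk2} to the first $\ell-j$ steps of the walk, and \eqref{hk1} with $t=\kappa$ to the last $j$ steps. This gives
$$\PP_o(|S_{\ell-j}|=n,\ |S_\ell|=r)\leq C(1+n)\,\tau_{\ell-j}^{-1}\,\rho^je^{\kappa^2j/2-\kappa n}.$$
Only $n\leq j+r$ can occur. Moreover, $\tau_\ell/\tau_{\ell-j}\leq(j+1)^{3/2}\rho^{-j}$ and $\PP_o(|S_\ell|=r)\geq c/\tau_\ell$. Hence
$$\PP_o\big(|S_{\ell-j}|>\kappa j\ \big|\ |S_\ell|=r\big)\leq C(j+1)^{7/2}e^{-\kappa^2j/2}.$$
So for some $j_0$ independent of $\ell$, the set
$$B=\{|S_\ell|=r,\ |S_{\ell-j}|\leq\kappa j\text{ for all }j_0\leq j\leq\ell\}$$
carries at least a fraction $1-\delta$ of the measure of $\{|S_\ell|=r\}$. In particular, $c/\tau_\ell\leq\mu(B)\leq C/\tau_\ell$.

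Let $w$ be uniform on $B$. It has exactly $K=(\ell+r)/2$ outward steps. On $B$ we have $|w_{\ell-j}|\leq r+j_0+\kappa j$ for all $j$. Taking $j=\ell-m_k=2(K-k)-r+r_k$, we obtain
$$r_k\leq R_k:=C+4\kappa(K-k).$$
By \eqref{hk1}, from any vertex the walk is at distance $r$ from $o$ after $\ell-m_k$ steps with probability at most $C\rho^{\ell-m_k}$. Therefore, with $m_k$ and $r_k$ read off from $\lambda$,
$$q^{2k}\PP(\Lambda_k=\lambda)\leq\frac{Cq^{2k-m_k}\rho^{\ell-m_k}}{\mu(B)}\leq C\tau_\ell\,q^{R_k}\rho^{2(K-k)}\leq C\tau_\ell\,\rho^{K-k}=:M_k.$$
This bound also holds for $k=0$. The inner sum in Lemma \ref{peel} has at most $C(1+K-k)$ terms, and $\sum_{n\geq0}(1+n)\rho^{n/2}<\infty$. We conclude that
$$\Var F+\mu\big[(F-\mu(F))^2\,\big|\,B\big]\leq C\tau_\ell\sum_{i=1}^\ell\cE_i(F).$$
Multiplying by $\mu(B)$ gives \eqref{P3}. Taking $r\in\{0,1\}$ and $\delta=1/2$ gives \eqref{P1}. \hfill$\Box$

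\subsection{Proof of \eqref{P2}}
Here we choose a path that stays close to $o$. Its distance from $o$ is a concatenation of independent blocks indexed by $j\geq0$. Put $t=8^j$ and $J=2^{j+2}$. The $j$-th block is uniform among the walks with steps $\pm1$ and length $2t$ that go from $0$ to $0$ inside $\{0,\ldots,J-2\}$. By diagonalizing the adjacency matrix of this segment, we see that their number is
$$\frac2J\sum_{a=1}^{J-1}\sin^2\Big(\frac{\pi a}J\Big)\Big(2\cos\frac{\pi a}J\Big)^{2t}\geq4^te^{-C2^j},$$
where we kept only the term $a=1$. At each outward step, choose uniformly among $b$ outward neighbours, always omitting one fixed neighbour at $o$. Let $w$ consist of the first $\ell$ steps of the resulting path.

If the $k$-th outward step belongs to block $j$, then $2^j\leq2k^{1/3}$. Hence $r_k\leq R_k:=8k^{1/3}$. A block with $n$ steps left has at most $2^n$ completions. So a given sequence of distances up to time $m_k$ has probability at most $2^{-m_k}e^{Ck^{1/3}}$, and
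$$q^{2k}\PP(\Lambda_k=\lambda)\leq q^{2k}b^{-k}2^{-2k+R_k}e^{Ck^{1/3}}\leq\rho^{-2k}e^{Ck^{1/3}}=:M_k.$$
The condition $2k-8k^{1/3}\leq i$ implies $2k\leq i+Ci^{1/3}$. Lemma \ref{peel} thus yields
$$(\Var F)^{1/2}\leq\sum_{i=1}^\ell\rho^{-i/2}e^{Ci^{1/3}}\cE_i(F)^{1/2}.$$
The Cauchy--Schwarz inequality with the summable weights $i^{-2}$ gives \eqref{P2}. \hfill$\Box$

\end{document}
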